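# Linearizations of minimal size for eigenvector nonlinearities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We linearize eigenvalue problems that depend on the eigenvector through any number of Rayleigh quotients and quotients of linear forms. The pencil is explicit and has no free parameters. Its size equals the generic number of complex solutions, which we compute, and no pencil depending rationally on the data can be smaller. For Hermitian problems the pencil is Hermitian, and generically its real eigenvalues are exactly the real eigenvalues of the nonlinear problem. Isolated solutions are captured, with multiplicity, without any genericity assumption.

## 1. Introduction

Consider the eigenvalue problem with eigenvector nonlinearities

$$\Big(A+\lambda B+\sum_{i=1}^m f_i(x)\,C_i\Big)x=0,\qquad x\in\mathbb C^n\setminus\{0\}.\tag{1}$$

### Previous results

**Linear quotients, $f_i=r_i^Tx/s_i^Tx$.** Claes, Jarlebring, Meerbergen and Upadhyaya [1] proved that there are at most $\binom{n+m}{m+1}$ isolated solutions. They linearized (1) by operator determinants of size $n^{m+1}$, which depend on auxiliary vectors and have spurious eigenvalues. This case is also a rectangular multiparameter eigenvalue problem. For generic problems of that kind, Alsubaie [2] and Hochstenbach, Košir and Plestenjak [3] compress the operator determinants to size $\binom{n+m}{m+1}$.

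**Rayleigh quotients, $f_i=x^*P_ix/x^*Q_ix$, with Hermitian data.** The best result I know is due to Janssens, Meerbergen and Michiels [4], and it treats $m=1$. They bound the number of eigenvalues by $n^2$ under a finiteness assumption, and attain this bound for $n=2$. Their linearization has size $2n^2-n$ and depends on an auxiliary matrix, which generically produces $n^2-n$ spurious eigenvalues.

Other approaches use contour integration [5], or a reduction to eigenvalue nonlinearities for rank-one terms [6]. They do not produce a linear pencil.

### The problem treated here

We treat both classes at once. Fix $0\le q\le m$ and put $\ell=m-q$. For $x,y\in\mathbb C^n\setminus\{0\}$ let

$$f_i=\frac{y^TP_ix}{y^TQ_ix}\quad(1\le i\le q),\qquad f_j=\frac{r_j^Tx}{s_j^Tx}\quad(q<j\le m),$$

and consider

$$Hx=0,\qquad y^TH=0,\qquad H=A+\lambda B+\sum_{i=1}^m f_iC_i.\tag{2}$$

For $q=0$ this is the problem of [1], since a suitable $y$ always exists. For $q=m$, Hermitian data and real $\lambda$, the solutions with $y=\bar x$ are those of the Rayleigh quotient problem.

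Clearing denominators gives

$$\begin{gathered}Mx=0,\quad y^TM=0,\qquad M=\mu_0(A+\lambda B)+\sum_{i=1}^m\mu_iC_i,\\ y^T(\mu_0P_i-\mu_iQ_i)x=0\ \ (i\le q),\qquad(\mu_0r_j-\mu_js_j)^Tx=0\ \ (j>q).\end{gathered}\tag{3}$$

Put $Y=\mathbb P^{n-1}\times\mathbb P^{n-1}$. A *solution* is a point $(\lambda,\mu_1,\dots,\mu_m,[x],[y])\in\mathbb C^{m+1}\times Y$ satisfying (3) with $\mu_0=1$.

Suppose (3) holds with $(\mu_0,\dots,\mu_m)\ne0$ and no denominator vanishes at $(x,y)$. Then $\mu_0\neq0$ and $\mu_i/\mu_0=f_i$, so we recover (2).

"Generic" means outside a proper algebraic subset. Define

$$\boxed{\,N=\sum_{k=0}^q\binom qk\binom mk\binom{n+m-k}{m+1}.\,}$$

**Theorem.** The pencil $\mathcal L(\lambda)=K+\lambda D$ defined in (7) has size $N\times N$, and its entries are multilinear in the data. It has the following properties.

**(a) Exactness.** For all data and all $\lambda\in\mathbb C$, $\det\mathcal L(\lambda)=0$ if and only if (3) holds for some nonzero $x$, $y$ and $(\mu_0,\dots,\mu_m)$.

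**(b) Generic data.** Problem (2) has exactly $N$ solutions, $D$ is invertible, and the $N$ values of $\lambda$ are distinct and are the eigenvalues of $\mathcal L$. Each eigenvector of $\mathcal L$ is a tensor whose symmetric part is a nonzero multiple of $x^{\otimes(m+1)}$.

**(c) Arbitrary data.** Let $Z$ run over the compact connected components of the solution set. On each of them $\lambda$ has a constant value $\lambda_Z$. Then $\mathcal L$, even if it is singular, is strictly equivalent to a direct sum in which one block is square with determinant $\prod_Z(\lambda-\lambda_Z)^{\kappa_Z}$. Here $\kappa_Z\ge1$, and $\kappa_Z$ is the multiplicity when $Z$ is a point. In particular there are at most $N$ isolated solutions, counted with multiplicity, and each gives an eigenvalue of $\mathcal L$.

**(d) Minimality.** Suppose a pencil has coefficients that are rational functions of the data, and shares at least one eigenvalue with (2) for a Zariski dense set of data. Then it has at least $N$ rows and $N$ columns. For $q=m$, any nonempty open set of Hermitian data is Zariski dense.

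**(e) Hermitian data.** Let $q=m$ and let all the matrices be Hermitian. Then $K$ and $D$ are Hermitian. For generic such data, the real eigenvalues of $\mathcal L$ are exactly the real eigenvalues of (1) with $f_i=x^*P_ix/x^*Q_ix$.

If $B\succ0$ in (e), all eigenvalues of (1) are real. The nonreal eigenvalues of $\mathcal L$ belong to solutions of (2) with $[y]\neq[\bar x]$. By (d), no rational construction can remove them.

For Rayleigh quotients the sizes are as follows.

| $q=m$ | size in [4] | size here |
|---|---|---|
| $1$ | $2n^2-n$ | $n^2$ |
| $2$ | not treated | $n^3$ |
| $3$ | not treated | $(5n^4+n^2)/6$ |
| fixed $m$, $n\to\infty$ | not treated | $\sim\binom{2m}{m}n^{m+1}/(m+1)!$ |

For $q\ge1$ the pencil is new. For $q=0$ it reduces to the compression of [2, 3], and parts (a) and (c) hold without the genericity assumed in [3]. Part (c) covers every isolated eigenpair $(\lambda,[x])$ in the sense of [1], because the corresponding $[y]$ form a projective space.

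**Method and credit.** We replace the rank-one perturbations of [1] by perturbations of size $\epsilon$ and form Atkinson's operator determinants [7]. We rescale each symmetry type of tensors by a power of $\epsilon$ and let $\epsilon\to0$. Only the hook-shaped symmetry types survive, and they have exactly the right dimension. Imposing a derivative condition through two nearby singular matrices is an idea used for double eigenvalues in [8]. Proposition 7 below is a determinantal formula for a Chow form, of the kind studied in [9].

## 2. The pencil

### Hook tensors

Let $V=\mathbb C^n$. The symmetric group $\mathfrak S_p$ permutes the slots of $V^{\otimes p}$. For a partition $\nu$ of $p$, let $[\nu]$ be the corresponding irreducible representation and $\chi_\nu$ its character. Put

$$\Pi_\nu=\frac{\chi_\nu(1)}{p!}\sum_{\sigma\in\mathfrak S_p}\chi_\nu(\sigma)\,\sigma,\qquad \delta(\nu)=p-\nu_1 .$$

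The $\Pi_\nu$ are real symmetric projectors. They commute with permutations and sum to the identity. The number $\delta(\nu)$ counts the boxes of $\nu$ below the first row.

Write $\Pi_k$ for the projector of the *hook* $(p-k,1^k)$, where $0\le k<p$. Thus $\Pi_0$ is symmetrization. A *hook tensor* is an element of the range of $\sum_k\Pi_k$.

We use the following standard facts [10].

* The restriction of $[\nu]$ to the permutations of a subset of the slots contains $[\omega]$ only if the diagram of $\omega$ lies in that of $\nu$.
* $[\omega]\otimes\mathrm{sgn}=[\omega']$, where $\omega'$ is the transposed diagram.
* $[(p-k,1^k)]=\Lambda^k\mathrm{Std}_p$, where $\mathrm{Std}_p$ is the standard representation of dimension $p-1$.
* The multiplicity of $[(r,1^k)]$ in $V^{\otimes(r+k)}$ is $\eta(r,k)=\binom{r+k-1}{k}\binom{n+r-1}{r+k}$ for $r\geq 1$.

Set $\eta(r,k)=0$ for $r\le0$. Put $e_k=\binom nk$ and $h_r=\binom{n+r-1}{r}$, with $h_r=0$ for $r<0$. Pieri's rule reads

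$$h_re_{k+1}=\eta(r+1,k)+\eta(r,k+1)\qquad(r\in\mathbb Z,\ k\ge0).\tag{4}$$

**Lemma 1.** Let $t\in V^{\otimes p}$ be a product tensor with vectors $w_i$ in a set $I$ of $k<p$ slots, and the same vector $x$ in all other slots. Then:

1. $\Pi_\nu t=0$ if $\delta(\nu)>k$;
2. $\Pi_kt$ is an alternating multilinear function of $(w_i)_{i\in I}$.

*Proof.* The tensor $\Pi_\nu t$ is fixed by $\mathfrak S(I^c)$. If it is nonzero, then $\nu$ contains the one-row diagram $(p-k)$. This proves 1.

Under $\mathfrak S(I^c)\times\mathfrak S(I)$ we have $\mathrm{Std}_p=\mathrm{Std}_{p-k}\oplus\mathbb C^I$. So the $\mathfrak S(I^c)$-invariants of $\Lambda^k\mathrm{Std}_p$ form the line $\Lambda^k\mathbb C^I$, on which $\mathfrak S(I)$ acts by the sign. This proves 2. ∎

Number the slots of $V^{\otimes(m+1)}$ by $0,\dots,m$, and let $J_0=\{q+1,\dots,m\}$. Define the following spaces.

* $\mathcal V$ consists of the hook tensors in $V^{\otimes(m+1)}$ that are symmetric in the slots $\{0\}\cup J_0$.
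* For $J\subseteq J_0$, $\mathcal W_J$ consists of the hook tensors with slots $\{0,\dots,q\}\cup J$ that are alternating in the slots $\{0\}\cup J$.
* $\mathcal W=\bigoplus_{J\subseteq J_0}\mathcal W_J$.

When $q=m$, only $J=\emptyset$ occurs, and $\mathcal V=\mathcal W$ is the space of all hook tensors.

**Lemma 2.** We have $\dim\mathcal V=\dim\mathcal W=N$. This number is also the coefficient of $\alpha^{n-1}\beta^{n-1}$ in the power series

$$\Phi=(1+\alpha)^{n+\ell}(1+\beta)^n(1+\alpha+\beta)^{q-1}.$$

*Proof.* Under $\mathfrak S_{t+1}$ we have $\mathrm{Std}_{q+1+t}=\mathrm{Std}_{t+1}\oplus\mathbb C^q$, with trivial action on $\mathbb C^q$. Hence $\Lambda^k\mathrm{Std}_{q+1+t}$ contains the trivial representation $\binom qk$ times and the sign representation $\binom q{k-t}$ times. Therefore

$$\dim\mathcal V=\sum_k\binom qk\eta(m+1-k,k)=N,\qquad \dim\mathcal W=\sum_{t,k}\binom\ell t\binom qk\eta(q+1-k,k+t).$$

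We compute the coefficient in two ways, using generalized binomial coefficients if $q=0$.

First expand $(1+\alpha+\beta)^{q-1}=\sum_j\binom{q-1}j\beta^j(1+\alpha)^{q-1-j}$. The coefficient becomes

$$\sum_{j\ge0}\binom{q-1}jh_{m-j}\,e_{j+1}.$$

Alternatively, expand the same factor as $\sum_j\binom{q-1}j\alpha^j(1+\beta)^{q-1-j}$, and write $(1+\alpha)^\ell=\sum_t\binom\ell t\alpha^t$. The coefficient becomes

$$\sum_{t,j\ge0}\binom\ell t\binom{q-1}jh_{q-j}\,e_{j+t+1}.$$

By (4) and Pascal's rule, these two sums equal $\dim\mathcal V$ and $\dim\mathcal W$ respectively. ∎

### Definition of the pencil

Let $\mathcal U$ be the vector space of tuples $\theta=(M,S_1,\dots,S_q,a_{q+1},\dots,a_m)$, where $M$ and the $S_i$ are $n\times n$ matrices and $a_j\in V$. A *zero* of $\theta$ is a point $([x],[y])\in Y$ such that

$$Mx=0,\qquad y^TM=0,\qquad y^TS_ix=0,\qquad a_j^Tx=0\qquad\text{for all }i,j.$$

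Let $\Theta=(\theta_0,\dots,\theta_m)\in\mathcal U^{m+1}$, with $\theta_c=(M^c,S^c_i,a^c_j)$. For $J\subseteq J_0$ define an array with rows $i$ and columns $c$ by

$$X_{ic}=\begin{cases}M^c,&i\in\{0\}\cup J,\\ M^c+\epsilon S_i^c,&1\le i\le q,\\ (a_i^c)^T,&i\in J_0\setminus J.\end{cases}$$

Its operator determinant is

$$\Delta^J(\epsilon)=\sum_{\sigma\in\mathfrak S_{m+1}}\mathrm{sgn}(\sigma)\,X_{0\sigma(0)}\otimes\cdots\otimes X_{m\sigma(m)}=\sum_{d=0}^q\epsilon^d\Delta^J_d .$$

It maps $V^{\otimes(m+1)}$ to the tensors with slots $\{0,\dots,q\}\cup J$.

If the rows of an array indexed by a set $\Gamma$ are all equal, then reindexing the sum shows that its operator determinant $\Delta$ satisfies

$$\sigma\Delta=\mathrm{sgn}(\sigma)\,\Delta\sigma\qquad(\sigma\in\mathfrak S(\Gamma)).\tag{5}$$

Define

$$\mathcal D^J(\Theta)=\sum_{k+k'+d=q+|J|}\Pi_{k'}\,\Delta^J_d\,\Pi_k .\tag{6}$$

By (5) with $\Gamma=\{0\}\cup J$, this operator maps $\mathcal V$ into $\mathcal W_J$. Stacking over $J$ gives a map $\mathcal D(\Theta):\mathcal V\to\mathcal W$. By Lemma 2 it is an $N\times N$ matrix. It is alternating and multilinear in $\theta_0,\dots,\theta_m$.

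For problem (2), take

* $\theta_*=(A,P_1,\dots,P_q,r_{q+1},\dots,r_m)$;
* $\theta_0=(B,0,\dots,0)$;
* for $c\ge1$, the tuple $\theta_c$ with $M=C_c$, with $S_c=-Q_c$ if $c\le q$ or $a_c=-s_c$ if $c>q$, and with all other entries zero.

The pencil is

$$\mathcal L(\lambda)=\mathcal D(\theta_*+\lambda\theta_0,\theta_1,\dots,\theta_m)=K+\lambda D,\qquad D=\mathcal D(\Theta).\tag{7}$$

**Example.** For $q=m=1$, put $A_\lambda=A+\lambda B$. On $V\otimes V$, formula (7) reads

$$\mathcal L(\lambda)=A_\lambda\otimes C-C\otimes A_\lambda-\Pi_0\,(A_\lambda\otimes Q+C\otimes P)\,\Pi_0 .$$

Take $A=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, $B=Q=I$, $C=\mathrm{diag}(1,-1)$ and $P=pC$. Then $\det\mathcal L(\lambda)=-4(\lambda^2-1)(\lambda+p)^2$. For $p>1$, the nonlinear problem has one solution for each of $\lambda=\pm1$ and two solutions with $\lambda=-p$.

## 3. The limit $\epsilon\to0$

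On every tensor power of $V$, put $T_\epsilon=\sum_\nu\epsilon^{\delta(\nu)}\Pi_\nu$. This is a symmetric matrix, invertible for $\epsilon\neq0$.

**Lemma 3.** The operator $\widetilde\Delta^J(\epsilon)=\epsilon^{-q-|J|}\,T_\epsilon\Delta^J(\epsilon)T_\epsilon$ is polynomial in $(\epsilon,\Theta)$, and $\widetilde\Delta^J(0)=\mathcal D^J(\Theta)$.

*Proof.* It suffices to prove that $\Pi_\rho\Delta^J_d\Pi_\nu\ne0$ implies

$$\delta(\nu)+\delta(\rho)+d\ \ge\ q+|J|,$$

with equality only if $\nu$ and $\rho$ are both hooks.

The operator $\Delta^J_d$ is a sum of operator determinants, one for each $I\subseteq\{1,\dots,q\}$ with $|I|=d$. In the term for $I$, the rows $i\in I$ are $(S_i^c)_c$. The rows in $\Gamma=(\{0,\dots,q\}\setminus I)\cup J$ all equal $(M^c)_c$.

Suppose this term has a nonzero $(\rho,\nu)$ block. By (5) and Schur's lemma, there is a partition $\omega$ of $|\Gamma|=q+1-d+|J|$ with $\omega\subseteq\nu$ and $\omega'\subseteq\rho$.

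The sum $\delta(\omega)+\delta(\omega')$ omits the corner box of $\omega$. It counts the other boxes of the first row and column once, and all remaining boxes twice. Thus

$$\delta(\nu)+\delta(\rho)\ \ge\ \delta(\omega)+\delta(\omega')\ \ge\ |\Gamma|-1=q+|J|-d.$$

Equality in the second step forces $\omega$ to be a hook. Equality in the first forces $\nu$ and $\rho$ to agree with $\omega$ and $\omega'$ below the first row. So $\nu$ and $\rho$ are hooks as well. ∎

Now let $\theta=(M,S_i,a_j)$ have a zero $(x,y)$, and assume $\operatorname{rank}M=n-1$. Then there are vectors $w_i,v_i,v_j$ with

$$Mw_i=-S_ix,\qquad v_i^TM=-y^TS_i\quad(i\le q),\qquad v_j^TM=-a_j^T\quad(j>q).\tag{8}$$

For $I\subseteq\{1,\dots,q\}$, let $z_I\in V^{\otimes(m+1)}$ have $w_i$ in each slot $i\in I$ and $x$ elsewhere. Let $u_I^J$ be the tensor with slots $\{0,\dots,q\}\cup J$ that has $v_i$ in each slot $i\in I\cup J$ and $y$ elsewhere. Put

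$$z=\sum_I\Pi_{|I|}z_I\in\mathcal V,\qquad u^J=\sum_I\Pi_{|I|+|J|}u_I^J .$$

Let $u$ be the linear functional on $\mathcal W$ that equals $(u^J)^T$ on $\mathcal W_J$. Note that

$$\Pi_0z=x^{\otimes(m+1)}\ne0.\tag{9}$$

The vectors in (8) are unique up to adding multiples of $x$ or $y$. By Lemma 1(1), these changes do not affect $z$ or $u$. Rescaling $x$ and $y$ only rescales $z$ and $u$.

Define linear forms in $\dot\theta=(\dot M,\dot S_i,\dot a_j)\in\mathcal U$ by

$$\psi_0=y^T\dot Mx,\qquad \psi_i=y^T\dot S_ix+v_i^T\dot Mx+y^T\dot Mw_i,\qquad \psi_j=\dot a_j^Tx+v_j^T\dot Mx,$$

where $1\le i\le q<j\le m$.

**Lemma 4.**

1. If $\theta$ is one of the entries of $\Theta$, then $\mathcal D(\Theta)z=0$ and $u\mathcal D(\Theta)=0$.
2. For every $\Theta$, we have $u\,\mathcal D(\Theta)\,z=\det[\psi_i(\theta_c)]_{i,c=0}^m$.

*Proof.* Put $x_i=x+\epsilon w_i$ and $y_i=y+\epsilon v_i$ for $1\le i\le q$. Put $x_0=x$, $y_0=y$, and $x_j=x$ for $j>q$. Define

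$$z(\epsilon)=\bigotimes_{i=0}^mx_i=\sum_I\epsilon^{|I|}z_I,\qquad u^J(\epsilon)=\bigotimes_{i=0}^qy_i\otimes\bigotimes_{j\in J}v_j=\sum_I\epsilon^{|I|}u^J_I .$$

By Lemma 1(1), both $\tilde z=T_\epsilon^{-1}z(\epsilon)$ and $\tilde u^J=\epsilon^{|J|}T_\epsilon^{-1}u^J(\epsilon)$ are polynomial in $\epsilon$. Their hook parts at $\epsilon=0$ are $z$ and $u^J$. By (6), $\mathcal D^J$ sees only hook parts, on either side. Moreover,

$$\widetilde\Delta^J\tilde z=\epsilon^{-q-|J|}T_\epsilon\Delta^J(\epsilon)z(\epsilon),\qquad \sum_J(\tilde u^J)^T\widetilde\Delta^J=\epsilon^{-q}\,\Omega\,T_\epsilon,\tag{10}$$

where $\Omega=\sum_Ju^J(\epsilon)^T\Delta^J(\epsilon)$. By linearity in each row, $\Omega$ is the operator determinant whose column $c$ has the entries

$$y^TM^c,\qquad y_i^T(M^c+\epsilon S_i^c)\quad(1\le i\le q),\qquad v_j^TM^c+(a_j^c)^T\quad(j>q).$$

*Part 2.* By (10) and Lemma 3,

$$u\mathcal D(\Theta)z=\lim_{\epsilon\to0}\epsilon^{-q}\,\Omega\, z(\epsilon).$$

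The number $\Omega z(\epsilon)$ is an ordinary determinant. Its rows are the values on $\theta_0,\dots,\theta_m$ of $\psi_0$, of $\psi_0+\epsilon\psi_i+O(\epsilon^2)$ for $1\le i\le q$, and of $\psi_j$ for $j>q$. Subtract row $0$ from rows $1,\dots,q$ and take the limit.

*Part 1.* Choose matrices $G_i,H_i$ with $G_ix=w_i$ and $y^TH_i=v_i^T$. By (8), the matrix $S_i'=S_i+MG_i+H_iM$ satisfies $S_i'x=0$ and $y^TS_i'=0$. For small $\epsilon$, define $S_i(\epsilon)$ by

$$M+\epsilon S_i(\epsilon)=(I+\epsilon H_i)^{-1}(M+\epsilon S_i')(I+\epsilon G_i)^{-1}.$$

Then $S_i(\epsilon)\to S_i$ as $\epsilon\to0$. The matrix $M+\epsilon S_i(\epsilon)$ has right null vector $x_i$ and left null vector $y_i$.

In $\Theta$, replace the entry $\theta$ by $(M,S_i(\epsilon),a_j)$. In the corresponding column of $\Delta^J(\epsilon)$, the entry in row $i$ annihilates $x_i$ for every $i$. Hence $\Delta^J(\epsilon)z(\epsilon)=0$. The corresponding column of $\Omega$ is zero, so $\Omega=0$. Now let $\epsilon\to0$ in (10), using Lemma 3. ∎

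## 4. The determinant of $\mathcal D$

In this section $\Theta\in\mathcal U^{m+1}$ and $\theta_*\in\mathcal U$ are arbitrary, and $D=\mathcal D(\Theta)$. Put

$$\theta(\tau)=\theta_*+\sum_{c=0}^m\tau_c\theta_c .$$

A *solution* is a point $\tau\in\mathbb C^{m+1}$ together with a zero of $\theta(\tau)$. For the data in (7) this agrees with Section 1, with $\tau=(\lambda,\mu_1,\dots,\mu_m)$. A solution has *corank one* if the matrix $M$ of $\theta(\tau)$ has rank $n-1$. In that case $\tau$ determines $[x]$ and $[y]$.

### Local equations

We work in the chart where the first coordinates of $x$ and $y$ equal $1$. The other charts are treated in the same way. For a vector, let a prime denote deletion of the first coordinate. Let $M^\circ$ be $M$ without its first row and column, and put $g=\det M^\circ$.

The solutions are the zeros of the square system

$$F=\big(y^TMx,\ y^TS_ix,\ a_j^Tx,\ (Mx)',\ (M^Ty)'\big)$$

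in the unknowns $\xi=(\tau,x',y')$. A solution is *simple* if the Jacobian determinant $\det F_\xi$ is nonzero there.

**Lemma 5.** At a solution of corank one, $g\ne0$ and

$$\det F_\xi=g^2\,uDz .$$

Moreover, $gz$ and $gu$ are given by polynomials in $\xi$ and $\theta_*$.

*Proof.* The adjugate of $M$ is a nonzero multiple of $xy^T$, and its $(1,1)$ entry is $g$. So $g\neq0$.

Choose the vectors in (8) to have first coordinate zero. Then

$$w_i'=-(M^\circ)^{-1}(S_ix)',\qquad v_i'=-(M^\circ)^{-T}(S_i^Ty)',\qquad v_j'=-(M^\circ)^{-T}a_j'.$$

The derivative of the last $2n-2$ components of $F$ with respect to $(x',y')$ is $\mathrm{diag}(M^\circ,(M^\circ)^T)$. By the formulas just given, the Schur complement of this block in $F_\xi$ is $[\psi_i(\theta_c)]$. Lemma 4(2) now gives the identity.

By Lemma 1(2), $\Pi_{|I|}z_I$ is linear in $\bigwedge_{i\in I}w_i$, with coefficients polynomial in $x$. By Cauchy–Binet, it is therefore a combination of minors of $(M^\circ)^{-1}$ with polynomial coefficients. By Jacobi's complementary minor identity, $g$ times any such minor is a polynomial. The same argument applies to $u$. ∎

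### Biorthogonality

Let $\mathcal L_c(t)$ be $\mathcal D(\Theta)$ with the argument $\theta_c$ replaced by $\theta_*+t\theta_c$. Each pencil $\mathcal L_c$ has leading coefficient $D$, and $\mathcal L_0=\mathcal L$.

Since $\mathcal D$ is alternating, $\mathcal L_c(\tau_c)$ is $\mathcal D(\Theta)$ with $\theta_c$ replaced by $\theta(\tau)$. So at a solution of corank one, Lemma 4(1) gives

$$\mathcal L_c(\tau_c)z=0,\qquad u\,\mathcal L_c(\tau_c)=0\qquad(0\le c\le m).\tag{11}$$

Two distinct solutions $p,p'$ of corank one differ in some coordinate $\tau_c$. Subtracting the corresponding instances of (11) gives

$$u_{p'}Dz_p=0\qquad(p\ne p').\tag{12}$$

### Varying the constant term

Fix $\Theta$. Let $\mathcal I\subset\mathcal U\times\mathbb C^{m+1}\times Y$ be the set of pairs consisting of a constant term $\theta_*$ and a solution for it. Let $\pi:\mathcal I\to\mathcal U$ be the projection.

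For fixed $\xi$, the equations $F=0$ are $2n-1+m$ independent affine conditions on $\theta_*$. Thus $\mathcal I$ is an affine bundle over $\mathbb C^{m+1}\times Y$. It is smooth and irreducible, and $\dim\mathcal I=\dim\mathcal U$.

Locally, split the coordinates of $\theta_*$ as $(\theta^{(1)},\theta^{(2)})$ so that $F_{\theta^{(2)}}$ is invertible. Then $(\theta^{(1)},\xi)$ are coordinates on $\mathcal I$, and implicit differentiation gives

$$\operatorname{Jac}\pi=\pm\det F_\xi\,/\det F_{\theta^{(2)}}.\tag{13}$$

**Lemma 6.** There is a proper algebraic subset $\Sigma\subset\mathcal U$ such that, for $\theta_*\notin\Sigma$, all solutions are simple and have corank one. If no nontrivial linear combination of $\theta_0,\dots,\theta_m$ has a zero, then there are exactly $N$ solutions for each such $\theta_*$.

*Proof.* By (13), the nonsimple solutions are the critical points of $\pi$. Their image is not Zariski dense, by Sard's theorem. The points with $\operatorname{rank}M\le n-2$ form a proper closed subset of $\mathcal I$. This subset has dimension less than $\dim\mathcal U$, so its image is not dense either. This proves the first claim.

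On $Y$, let $\mathcal K$ be the kernel of the surjection

$$\mathcal O(1,0)^n\oplus\mathcal O(0,1)^n\to\mathcal O(1,1),\qquad(b,\tilde b)\mapsto y^Tb-\tilde b^Tx .$$

Put $\mathcal E=\mathcal K\oplus\mathcal O(1,1)^q\oplus\mathcal O(1,0)^\ell$. This bundle has rank $2n-1+m$. By Whitney's formula its total Chern class is the series $\Phi$ of Lemma 2, where $\alpha,\beta$ are the two hyperplane classes.

Each $\theta\in\mathcal U$ defines the section $(Mx,M^Ty,y^TS_ix,a_j^Tx)$ of $\mathcal E$. Hence $\tau_*\theta_*+\sum_c\tau_c\theta_c$ defines a section of $\mathcal O(1)\boxtimes\mathcal E$ on $\mathbb P^{m+1}\times Y$, a variety of dimension $2n-1+m$. Where $\tau_*=1$, this section is locally $F$. By hypothesis it has no zeros with $\tau_*=0$.

So all its zeros are simple, and their number is the top Chern number [11]:

$$\int_{\mathbb P^{m+1}\times Y}c_{2n-1+m}(\mathcal O(1)\boxtimes\mathcal E)=\int_Yc_{2n-2}(\mathcal E)=[\alpha^{n-1}\beta^{n-1}]\,\Phi=N.\qquad∎$$

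**Proposition 7.** For every $\Theta\in\mathcal U^{m+1}$, $\det\mathcal D(\Theta)=0$ if and only if some nontrivial linear combination of $\theta_0,\dots,\theta_m$ has a zero.

*Proof.* Suppose such a combination exists. Since $\mathcal D$ is alternating and multilinear, we may assume that $\theta_0$ itself has a zero $(x,y)$. Approximate $M^0$ by matrices of rank $n-1$ with the same null vectors $x$ and $y$. For the approximating data, $\mathcal D$ is singular by Lemma 4(1) and (9). By continuity, $\det\mathcal D(\Theta)=0$.

Suppose no such combination exists. By Lemma 6, we can choose $\theta_*$ with exactly $N$ solutions, all simple and of corank one. By (12) and Lemma 5, the $N\times N$ matrix $[u_{p'}Dz_p]$ is diagonal with nonzero diagonal entries. Hence $D$ has rank $N$. ∎

## 5. Proof of the Theorem

**(a)** System (3) says that $(x,y)$ is a zero of $\mu_0(\theta_*+\lambda\theta_0)+\sum_{c\ge1}\mu_c\theta_c$. Apply Proposition 7 to (7).

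**(b)** We first show that, for generic $B,C_i,Q_i,s_j$, no nontrivial combination

$$\lambda\theta_0+\sum_c\mu_c\theta_c=\Big(\lambda B+\sum_c\mu_cC_c,\ -\mu_iQ_i,\ -\mu_js_j\Big)$$

has a zero. The points $([\lambda:\mu],[x],[y])$ with exactly $k$ nonzero coordinates $\mu_c$ form a set of dimension $k+2n-2$. Each such point imposes $2n-1+k$ independent linear conditions on $(B,C_i,Q_i,s_j)$. So the exceptional data lie in a proper algebraic subset.

Fix such generic data, with all $Q_i$ and $s_j$ nonzero. By Proposition 7, $D$ is invertible. By Lemma 6, for generic $\theta_*=(A,P_i,r_j)$ there are $N$ solutions, all simple and of corank one. The vanishing of a denominator defines a proper closed subset of $\mathcal I$, whose image a generic $\theta_*$ avoids. So these are exactly the solutions of (2).

Their tuples $(\lambda,\mu)$ are distinct. Replacing each $C_i$ by $C_i+\gamma_iB$ changes $\lambda$ to $\lambda-\sum_i\gamma_i\mu_i$ and preserves all the properties above. Arbitrarily small $\gamma_i$ make the $N$ values of $\lambda$ distinct.

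The data with all these properties thus form a dense constructible set, which contains a nonempty Zariski open set. By (11), the $N$ distinct values of $\lambda$ are all the eigenvalues of $\mathcal L$, with eigenvectors $z_p$. Equation (9) completes the proof.

**(c)** The idea is to extend a spectral projector from generic constant terms to the given one.

*Step 1: neighbourhoods.* There are finitely many components $Z$. On each of them $\tau$ is constant, because a holomorphic function on a compact connected analytic set is constant.

Choose disjoint, relatively compact open sets $O_Z\subset\mathcal I$ containing $Z$, whose closures meet $\pi^{-1}(\theta_*)$ only in $Z$. Choose a ball $\mathcal B$ around $\theta_*$ that misses the compact sets $\pi(\partial O_Z)$. Replace $O_Z$ by $O_Z\cap\pi^{-1}(\mathcal B)$.

Then $O_Z\to\mathcal B$ is proper. Over the connected set $\mathcal B\setminus\Sigma$ it is a covering. Let $\kappa_Z$ be its number of sheets. When $Z$ is a point, this is its multiplicity.

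To see that $\kappa_Z\geq1$, pick a point of corank one in $O_Z$; such points are dense in $\mathcal I$. Its fibre in $O_Z$ is a compact analytic set, so $\tau$ takes finitely many values on that fibre. At our point, $\tau$ determines $[x]$ and $[y]$, so the point is isolated in its fibre. A holomorphic map between manifolds of equal dimension is open near such a point. Hence $\pi(O_Z)$ meets $\mathcal B\setminus\Sigma$.

*Step 2: extension.* Put $O=\bigcup_ZO_Z$ and $\kappa=\sum_Z\kappa_Z$. For $\vartheta\in\mathcal B\setminus\Sigma$ define

$$R(\vartheta)=\sum_{p\in O\cap\pi^{-1}(\vartheta)}R_p,\qquad R_p=\frac{z_pu_p}{u_pDz_p}:\mathcal W\to\mathcal V.$$

The operator $R_p$ does not depend on normalizations, and $R$ is holomorphic on $\mathcal B\setminus\Sigma$.

By Lemma 5, in each chart $R_p=(gz)(gu)/\det F_\xi$, and the numerator is polynomial. By (13), $R_p\operatorname{Jac}\pi$ is therefore bounded near every point of $\mathcal I$. Cauchy–Schwarz and a change of variables give

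$$\int_{\mathcal B\setminus\Sigma}\|R\|^2\ \le\ \kappa\int_{O\setminus\pi^{-1}(\Sigma)}\|R_p\|^2\,|\operatorname{Jac}\pi|^2<\infty,$$

since $O$ is relatively compact. A square-integrable holomorphic function on the complement of a proper analytic subset extends holomorphically [12, Ch. VIII]. So $R$ extends to $\mathcal B$.

*Step 3: splitting.* Let $K=K(\vartheta)$ be the constant coefficient of (7) for the constant term $\vartheta$. For $\vartheta\notin\Sigma$, equations (11) and (12) give

$$RDR=R,\qquad KRD=DRK,\qquad\operatorname{tr}(RD)=\kappa,\qquad\det(\lambda I+RK)=\lambda^{N-\kappa}\prod_p(\lambda-\lambda_p).$$

Let $\vartheta\to\theta_*$. These identities persist. By properness, the last product becomes $\prod_Z(\lambda-\lambda_Z)^{\kappa_Z}$.

Thus $E=RD$ and $E'=DR$ are idempotents of rank $\kappa$, and $\mathcal L(\lambda)E=E'\mathcal L(\lambda)$. Hence $\mathcal L$ is the direct sum of a pencil $\operatorname{im}E\to\operatorname{im}E'$ and a pencil $\ker E\to\ker E'$.

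On the first block, $R$ is the inverse of $D$. Also $E(RK)=RK=(RK)E$, so $RK$ preserves $\operatorname{im}E$ and vanishes on $\ker E$. The first block is therefore strictly equivalent to $(\lambda I+RK)|_{\operatorname{im}E}$. Its determinant is $\prod_Z(\lambda-\lambda_Z)^{\kappa_Z}$.

**(d)** Let all the data vary. For fixed $(\lambda,\mu,[x],[y])$, the equations (3) with $\mu_0=1$ are linear conditions of constant rank on the data. So the pairs (data, solution) form a vector bundle over $\mathbb C^{m+1}\times Y$, which is irreducible.

By (a), the polynomial $\chi=\det\mathcal L(\lambda)$ vanishes on this variety. Hence so does one irreducible factor $\chi_1$ of $\chi$. By (b), $\chi_1$ has $N$ distinct roots in $\lambda$ for generic data. So $\deg_\lambda\chi_1=N=\deg_\lambda\chi$. By Gauss's lemma, $\chi$ is irreducible over the field $\mathbb F$ of rational functions of the data.

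Now take a pencil as in (d). Let $\varphi\in\mathbb F[\lambda]$ be a nonzero minor of it of the largest possible order. For generic data, $\varphi$ vanishes at every eigenvalue of that pencil. So the resultant of $\varphi$ and $\chi$ vanishes on a Zariski dense set, and hence identically. By irreducibility, $\chi$ divides $\varphi$. The order of the minor is therefore at least $\deg\varphi\ge N$.

Finally, Hermitian matrices are a real form of the space of complex matrices. So a polynomial that vanishes on a nonempty open set of Hermitian data is zero.

**(e)** Here only $J=\emptyset$ occurs, and $\mathcal V=\mathcal W$. For Hermitian arguments, each $\Delta_d^\emptyset$ is a real combination of Kronecker products of Hermitian matrices. The $\Pi_k$ are Hermitian, and (6) is symmetric in $k$ and $k'$. So $K$ and $D$ are Hermitian in any orthonormal basis of $\mathcal V$.

By Zariski density, generic Hermitian data satisfy (b). The map

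$$(\lambda,\mu,[x],[y])\mapsto(\bar\lambda,\bar\mu,[\bar y],[\bar x])$$

permutes the solutions. Since the values of $\lambda$ are distinct, every solution with real $\lambda$ is fixed. Thus $[y]=[\bar x]$, and $(\lambda,x)$ solves (1).

Conversely, suppose $(\lambda,x)$ solves (1) with $\lambda$ real. Then $H$ is Hermitian, so $y=\bar x$ gives a solution of (2). ∎

## 6. Two complements

### All eigenvalues can be real for one Rayleigh quotient

**Proposition 8.** Let $q=m=1$. For every $n$, there are real symmetric data with $B,Q\succ0$ for which (1) has $n^2$ distinct real eigenvalues.

So the bound of [4] is attained for all $n$. It also follows that the size $n^2$ is optimal even without rational dependence on the data.

*Proof.* Choose $n$ real lines $d_i+\mu c_i$ with distinct slopes, whose crossings occur at $\binom n2$ distinct values of $\mu$. Let $\mathbf 1$ be the all-ones vector, and put

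$$A=\mathrm{diag}(d_i)+\mathbf 1\mathbf 1^T,\qquad C=\mathrm{diag}(c_i),\qquad B=I.$$

At the crossing of lines $i$ and $j$, the difference $\mathbf e_i-\mathbf e_j$ of coordinate vectors is an eigenvector of $A+\mu C$. By strict interlacing, applied at a crossing to the orthogonal complement of this vector, $A+\mu C$ has simple eigenvalues for all real $\mu$. Let $x_k(\mu)$ be analytic real unit eigenvectors.

At a crossing, $\mathbf 1^Tx_k$ vanishes on the branch through $\mathbf e_i-\mathbf e_j$. Differentiating rows $i$ and $j$ of the eigenvalue equation shows that its derivative is a nonzero multiple of $c_j-c_i$. So this zero is simple.

Put $b=\mathbf 1+t(c_1,\dots,c_n)^T$ with $t\neq0$ small. Then $b^Tx_k$ has a simple zero near each of these zeros, and different from it.

Let $P=\mathbf 1b^T+b\mathbf 1^T$. The bounded functions

$$\phi_k=x_k^TPx_k=2(\mathbf 1^Tx_k)(b^Tx_k)$$

have at least $n(n-1)$ sign changes in total. Each has a positive limit as $\mu\to+\infty$, because $x_k$ tends to a coordinate vector up to sign.

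Take $Q=\varepsilon I$. Each root of $\phi_k(\mu)=\varepsilon\mu$ gives a solution of (1). For small $\varepsilon>0$, there is a root near each sign change, and one further large root on each of the $n$ branches. This gives $n^2$ distinct pairs $(\lambda,\mu)$. Replacing $C$ by $C+\gamma I$, for a suitable real $\gamma$, makes the values of $\lambda$ distinct. ∎

### Scope

For $m\ge2$, I do not claim that all $N$ solutions can be real.

Structured data, such as a common denominator $Q_1=\dots=Q_m$, need not be generic in the sense of (b). Parts (a) and (c) apply to such data unchanged, and the pencil is still Hermitian for Hermitian data. The pencil may then be singular, or have additional eigenvalues arising from vanishing denominators. Every isolated solution of the complex system (3) still appears in its regular part, with its multiplicity.
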